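\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Continuity of generalised triple homomorphisms]{A short proof of the continuity of generalised triple homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garc\'es and Peralta proved that generalised triple homomorphisms between JB$^*$-triples are automatically continuous. We give a direct proof of their theorem, consisting of one geometric series and one telescoping sum. The argument allows the domain to be any Jordan Banach triple, and it covers real as well as complex scalars. For a linear mapping $T$ between JB$^*$-triples which preserves triple products up to an error $\varepsilon$, it gives the optimal estimate $\|T\|^3\leq \|T\|+\varepsilon$.
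\end{abstract}

\maketitle

\section{Introduction}

One of the oldest results on automatic continuity says that a character $\varphi$ of a Banach algebra is contractive. The textbook proof is very short (cf. \cite[\S 16]{BoDu}): if $\|a\|<1=\varphi(a)$, then $b=\sum_{n\geq 1}a^n$ satisfies $b=a+ab$, and we reach the contradiction $\varphi(b)=1+\varphi(b)$.\smallskip

Continuity often survives when multiplicativity holds only approximately. A linear mapping $T$ between Banach algebras is called a \emph{generalised homomorphism} if the bilinear mapping $(a,b)\mapsto T(ab)-T(a)T(b)$ is bounded. K. Jarosz showed that such a mapping is continuous when it takes values in a unital abelian C$^*$-algebra \cite[Proposition 5.5]{Jar}. B.E. Johnson reached the same conclusion for \emph{generalised $^*$-homomorphisms} between C$^*$-algebras, that is, under the extra assumption that $a\mapsto T(a^*)^*-T(a)$ is bounded \cite[Theorem 4]{John}.\smallskip

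In the ternary setting, the continuity of triple homomorphisms between JB$^*$-triples is due to T.J. Barton, T. Dang and G. Horn \cite[Lemma 1]{BDH}. J.J. Garc\'es and A.M. Peralta \cite{GaPe} called a linear mapping $T:E\to F$ between Jordan Banach triples a \emph{generalised triple homomorphism} if, for some constant $\varepsilon$,
\begin{equation}\label{eq def}
\|T\{a,b,c\}-\{T(a),T(b),T(c)\}\|\leq \varepsilon\,\|a\|\,\|b\|\,\|c\|\qquad (a,b,c\in E).
\end{equation}
They proved that every such mapping between JB$^*$-triples is continuous \cite[Theorem 8]{GaPe}, a statement which contains both Johnson's theorem and that of Barton, Dang and Horn.\smallskip

Their proof, the only one we are aware of, studies the separating space $I$ of $T$. A long induction over triple monomials shows that $I$ is an ideal of the closed subtriple generated by $T(E)$, and that the error terms in \eqref{eq def} lie in its orthogonal annihilator $I^\perp$ \cite[Lemma 2 and Proposition 3]{GaPe}. Three further results then give $I=0$: the annihilator $I^\perp$ is an ideal \cite{PeRu}, the quotient by it is a JB$^*$-triple \cite{Ka}, and the induced triple homomorphism into this quotient is continuous \cite{BDH}.\smallskip

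In this note we show that the textbook proof for characters can be adapted instead. We solve $b=a+\{a,a,b\}$ by a geometric series and apply $T$. The impossibility of $\varphi(b)=1+\varphi(b)$ is replaced by the following observation (Lemma \ref{l distance}): for a norm-one element $x$ in a JB$^*$-triple, the equation $y=x+\{x,x,y\}$ cannot be solved with an error smaller than $1$, however large $y$ may be. No separating spaces, monomials, ideals or quotients appear. The closed graph theorem is not needed, and the theorem of Barton, Dang and Horn is obtained as the case $\varepsilon=0$.\smallskip

Section 2 recalls the two basic facts on JB$^*$-triples that we use. Section 3 contains the proof (Theorem \ref{t main} and Corollary \ref{c GaPe}). It applies to every Jordan Banach triple as domain and gives a sharp bound for $\|T\|$, the ternary counterpart of Jarosz's bound $1+\varepsilon$ for $\varepsilon$-multiplicative functionals (compare also \cite{KuSu}, where the values of these functionals are located by means of resolvents). Besides the geometric series, we borrow the telescoping sum familiar from the mean ergodic theorem and, as in \cite{BDH}, Kaup's Gelfand theory. The other results in \cite{GaPe}, in particular those on generalised derivations, are not revisited here.

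\section{Preliminaries}

A complex (resp., real) \emph{Jordan Banach triple} is a complex (resp., real) Banach space $E$ with a continuous product $\{.,.,.\}:E\times E\times E\to E$ which is symmetric and linear in the outer variables, is conjugate linear (resp., linear) in the middle one, and satisfies
$$[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}),$$
where $L(a,b)c:=\{a,b,c\}$. Since the product is continuous, there is $\kappa\geq 0$ with
\begin{equation}\label{eq kappa}
\|L(a,a)\|\leq \kappa\,\|a\|^2\qquad (a\in E).
\end{equation}
The odd powers $a^{[2n+1]}:=L(a,a)^n a$ satisfy $\{a^{[k]},a^{[l]},a^{[m]}\}=a^{[k+l+m]}$.\smallskip

A complex Jordan Banach triple $F$ is a \emph{JB$^*$-triple} if, for every $x\in F$, the operator $L(x,x)$ is hermitian (i.e. $e^{isL(x,x)}$ is an isometry for all real $s$) with non-negative spectrum, and $\|\{x,x,x\}\|=\|x\|^3$. Every C$^*$-algebra is a JB$^*$-triple for the product $\{a,b,c\}=\frac12(ab^*c+cb^*a)$. The closed real subtriples of JB$^*$-triples are called \emph{real JB$^*$-triples} \cite{IKR}.\smallskip

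We shall use two standard facts, due to W. Kaup \cite{Ka}, about a single non-zero element $x$ in a JB$^*$-triple $F$.
\begin{enumerate}
\item[$(K1)$] $\|L(x,x)\|=\|x\|^2$.
\item[$(K2)$] The closed subtriple $F_x$ generated by $x$ is isometrically triple isomorphic to $C_0(S)$, with product $\{f,g,h\}=f\overline{g}h$, for a locally compact set $S\subseteq(0,\|x\|]$ containing $\|x\|$. Under this isomorphism $x$ corresponds to the function $t\mapsto t$.
\end{enumerate}
The first is an equivalent form of the norm axiom, and is often taken as part of the definition (cf. \cite[\S 2.5]{Chu}). It shows that \eqref{eq kappa} holds with $\kappa=1$ in every real or complex JB$^*$-triple. The second is the usual functional calculus (see \cite[Corollary 1.15]{Ka}, and \cite[\S 1.1]{BFP} for this formulation).

\section{Automatic continuity}

\subsection{Generalised triple homomorphisms into a JB$^*$-triple}

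The following lemma contains all that we need to know about the codomain.

\begin{lemma}\label{l distance}
Let $x$ be a norm-one element in a real or complex JB$^*$-triple $F$. Then
$$\|y-x-\{x,x,y\}\|\geq 1\qquad\hbox{for every } y\in F.$$
\end{lemma}

\begin{proof}
Enlarging $F$, we may assume that it is a complex JB$^*$-triple. Put $L=L(x,x)$ and $r=y-x-Ly$. We apply $L^n$ to the identity $x=(y-Ly)-r$ and sum over $0\leq n<N$ to get
$$\sum_{n=0}^{N-1}L^n x= y-L^N y-\sum_{n=0}^{N-1}L^n r.$$
By $(K2)$, the left hand side corresponds to the function $t+t^3+\dots+t^{2N-1}$, which takes the value $N$ at $1\in S$. Since $\|L\|=1$ by $(K1)$, it follows that
$$N\leq 2\|y\|+N\|r\|.$$
Dividing by $N$ and letting $N\to\infty$, we obtain $\|r\|\geq 1$.
\end{proof}

We are ready for the main result. It requires \eqref{eq def} only when the first two variables coincide.

\begin{theorem}\label{t main}
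Let $E$ be a real or complex Jordan Banach triple, with $\kappa$ as in \eqref{eq kappa}, and let $F$ be a real or complex JB$^*$-triple. Suppose that $\varepsilon\geq 0$ and that $T:E\to F$ is a real linear mapping satisfying
$$\|T\{a,a,b\}-\{T(a),T(a),T(b)\}\|\leq\varepsilon\,\|a\|^2\,\|b\|\qquad (a,b\in E).$$
Then $T$ is continuous and $\|T\|^3\leq\kappa\|T\|+\varepsilon$.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{eq claim}
1\leq\kappa\|a\|^2+\varepsilon\|a\|^3\qquad\hbox{whenever } \|T(a)\|=1.
\end{equation}
This is clear if $\kappa\|a\|^2\geq 1$. Otherwise, the series $b=\sum_{n\geq 0}L(a,a)^n a$ converges absolutely in $E$, and
$$b-a=\{a,a,b\},\qquad \|b\|\leq\frac{\|a\|}{1-\kappa\|a\|^2}.$$
By linearity, $T(b)-T(a)=T\{a,a,b\}$. Lemma \ref{l distance}, with $x=T(a)$ and $y=T(b)$, therefore gives
$$1\leq\|T\{a,a,b\}-\{T(a),T(a),T(b)\}\|\leq\varepsilon\|a\|^2\|b\|\leq\frac{\varepsilon\|a\|^3}{1-\kappa\|a\|^2},$$
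which proves \eqref{eq claim}.\smallskip

Now let $u\in E$ have norm one and put $t=\|T(u)\|$. If $t>0$, then \eqref{eq claim} applied to $a=u/t$ reads $t^3\leq\kappa t+\varepsilon$, and this also holds if $t=0$. The non-negative solutions of this inequality form a compact set which does not depend on $u$. Hence $T$ is bounded and $\|T\|$ belongs to that set.
\end{proof}

In particular, we have the theorem of Garc\'es and Peralta \cite[Theorem 8]{GaPe}, now with an estimate of the norm.

\begin{corollary}\label{c GaPe}
Let $T$ be a generalised triple homomorphism between real or complex JB$^*$-triples, with $\varepsilon$ as in \eqref{eq def}. Then $T$ is continuous and $\|T\|^3\leq\|T\|+\varepsilon$. Consequently, $\|T\|\leq 1+\varepsilon/2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t main} with $\kappa=1$, and note that $t^3-t\geq 2(t-1)$ for $t\geq 1$.
\end{proof}

The cubic estimate is optimal for every $\varepsilon\geq 0$. Indeed, if $t\geq 1$ solves $t^3=t+\varepsilon$, then the mapping $z\mapsto tz$ on $\mathbb{C}$ satisfies \eqref{eq def} and has norm $t$.

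\begin{remark}\label{r facts}
Either of the two facts quoted in section 2 can be dropped from the proof of Lemma \ref{l distance}, at the cost of a few lines. We keep the notation of that proof.\smallskip

$a)$ To avoid $(K1)$, replace the powers of $L$ by the isometries $U_s=e^{is(L-\mathrm{Id})}$. Then
$$\int_0^N U_s x\,ds=i(U_N y-y)-\int_0^N U_s r\,ds.$$
By $(K2)$, the left hand side corresponds to the function $t\mapsto t\int_0^N e^{is(t^2-1)}ds$, whose value at $1$ is $N$. Again $N\leq 2\|y\|+N\|r\|$.\smallskip

$b)$ To avoid $(K2)$, use Sinclair's theorem that the norm of a hermitian operator equals its spectral radius \cite{Sin}. By $(K1)$, the hermitian operator $V=2L-\mathrm{Id}$ has spectrum in $[-1,1]$, so $\|V\|\leq 1$. The sequence $\|L^n x\|=\|x^{[2n+1]}\|$ is non-increasing and equals $1$ whenever $2n+1$ is a power of $3$, so it is constant. Choose a norm-one functional $\varphi$ with $\varphi(L^N x)=1$. The formula $L^n=2^{-n}\sum_{k=0}^n\binom{n}{k}V^k$, with $n=N$, forces $\varphi(V^k x)=1$ for all $k\leq N$. The same formula then gives $\varphi(L^n x)=1$ for all $n\leq N$. Thus $\|\sum_{n<N}L^n x\|\geq N$, which was the only use of $(K2)$.
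\end{remark}

\subsection{Generalised $^*$-homomorphisms into a C$^*$-algebra}

As in \cite{GaPe}, Johnson's theorem \cite[Theorem 4]{John} is a consequence of the ternary result. The reduction is due to Garc\'es and Peralta \cite[Proposition 1]{GaPe}, and we include it for completeness.

\begin{corollary}\label{c Johnson}
Let $A$ be a Banach $^*$-algebra with continuous involution and let $B$ be a C$^*$-algebra. Then every generalised $^*$-homomorphism $T:A\to B$ is continuous.
\end{corollary}

\begin{proof}
Write $f(z)\sim g(z)$ when $f-g$ is a continuous function of $z\in A$. By hypothesis, for each fixed $u\in A$,
$$T(uz)\sim T(u)T(z),\qquad T(zu)\sim T(z)T(u),\qquad T(z^*)\sim T(z)^*.$$
Hence $T(u^*z)\sim T(z^*u)^*\sim T(u)^*T(z^*)^*\sim T(u)^*T(z)$ and, symmetrically, $T(zu^*)\sim T(z)T(u)^*$. For fixed $a,b,c\in A$ we deduce that
\begin{align*}
T(zb^*c)&\sim T(zb^*)T(c)\sim T(z)T(b)^*T(c),\\
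T(az^*c)&\sim T(a)T(z^*)T(c)\sim T(a)T(z)^*T(c),\\
T(ab^*z)&\sim T(a)T(b^*z)\sim T(a)T(b)^*T(z).
\end{align*}
The real trilinear mapping $(a,b,c)\mapsto T(ab^*c)-T(a)T(b)^*T(c)$ is thus separately continuous, and so it is bounded by the uniform boundedness principle. Therefore $T$ satisfies \eqref{eq def} for the product $\frac12(ab^*c+cb^*a)$, and Theorem \ref{t main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDH} T.J. Barton, T. Dang, G. Horn, Normal representations of Banach Jordan triple systems, \emph{Proc. Amer. Math. Soc.} \textbf{102} (1988), 551--555.

\bibitem{BoDu} F.F. Bonsall, J. Duncan, \emph{Complete Normed Algebras}, Springer-Verlag, New York, 1973.

\bibitem{BFP} M. Burgos, F.J. Fern\'andez-Polo, A.M. Peralta, Local triple derivations on C$^*$-algebras and JB$^*$-triples, \emph{Bull. London Math. Soc.} \textbf{46} (2014), 709--724; arXiv:1303.4569.

\bibitem{Chu} C.-H. Chu, \emph{Jordan Structures in Geometry and Analysis}, Cambridge Tracts in Math. 190, Cambridge University Press, Cambridge, 2012.

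\bibitem{GaPe} J.J. Garc\'es, A.M. Peralta, Generalized triple homomorphisms and derivations, \emph{Canad. J. Math.} \textbf{65} (2013), 783--807. Statements are numbered here as in the arXiv version (February 2024).

\bibitem{IKR} J.M. Isidro, W. Kaup, A. Rodr\'{\i}guez Palacios, On real forms of JB$^*$-triples, \emph{Manuscripta Math.} \textbf{86} (1995), 311--335.

\bibitem{Jar} K. Jarosz, \emph{Perturbations of Banach Algebras}, Lecture Notes in Math. 1120, Springer-Verlag, Berlin, 1985.

\bibitem{John} B.E. Johnson, Continuity of generalised homomorphisms, \emph{Bull. London Math. Soc.} \textbf{19} (1987), 67--71.

\bibitem{Ka} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, \emph{Math. Z.} \textbf{183} (1983), 503--529.

\bibitem{KuSu} S.H. Kulkarni, D. Sukumar, Almost multiplicative functions on commutative Banach algebras, \emph{Studia Math.} \textbf{197} (2010), 93--99.

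\bibitem{PeRu} A.M. Peralta, B. Russo, Automatic continuity of derivations on C$^*$-algebras and JB$^*$-triples, \emph{J. Algebra} \textbf{399} (2014), 960--977; arXiv:1208.0096.

\bibitem{Sin} A.M. Sinclair, The norm of a hermitian element in a Banach algebra, \emph{Proc. Amer. Math. Soc.} \textbf{28} (1971), 446--450.

\end{thebibliography}

\end{document}
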